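\documentclass[pra,aps,amsmath,amssymb,amsfonts,notitlepage]{revtex4-1}
\usepackage{times}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\providecommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\cH}{{\cal H}}
\newcommand{\id}{\openone}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sharp subadditivity of $q$-entropies in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I obtain sharp dimension-dependent forms of Audenaert's inequality
$1+\|\rho\|_q\ge\|\rho_1\|_q+\|\rho_2\|_q$, and hence of the subadditivity of the $q$-entropies.
Such a form was previously known for $q=2$.
For $1<q\le2$ the solution is complete, for any number of parties: the largest $q$-entropy compatible with given
$q$-entropies of the reductions is attained when each reduction is a pure state mixed with white noise.
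For $q>2$ and two parties, the same is true whenever the two noise weights add up to at most $1$, and this threshold
cannot be raised uniformly in $q$. Near the maximally mixed state the statement fails for every $q>2$, except for two qubits,
and I determine the sharp bound that replaces it there.
\end{abstract}
\maketitle

This Note concerns the smallest Schatten $q$-norm that a quantum state can have when the $q$-norms of its
reductions and the dimensions of the subsystems are given.
Let $\rho$ be a state on $\cH_1\otimes\cH_2$, with $\dim\cH_1=m\ge2$ and $\dim\cH_2=n\ge2$, and let
$\rho_1=\trace_2\rho$ and $\rho_2=\trace_1\rho$.
Throughout, $q>1$, $k:=q-1$, $\|\rho\|_q=(\trace[\rho^q])^{1/q}$ and $x_+:=\max(x,0)$.
Audenaert \cite{aud} proved the dimension-free inequality
\be\label{eq:aud}
1+\|\rho\|_q\ge\|\rho_1\|_q+\|\rho_2\|_q .
\ee
Its optimal version in fixed dimensions is given by the function
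$$
F(\alpha,\beta):=\min\big\{\trace[\rho^q]:\ \trace[\rho_1^q]=\alpha,\ \trace[\rho_2^q]=\beta\big\},
\qquad m^{-k}\le\alpha\le1,\quad n^{-k}\le\beta\le1 .
$$

To describe $F$, I associate with $s,t\in[0,1]$ the numbers
$$
u:=\frac{1-s}{m-1},\qquad v:=\frac{1-t}{n-1},\qquad e:=s+t-1,
$$
and the probability vectors $(s,u,\ldots,u)$ and $(t,v,\ldots,v)$, of lengths $m$ and $n$.
Call $(s,u,\ldots,u)$ a \emph{peak} if $s\ge1/m$ and a \emph{dip} if $s\le1/m$.
A peak is the spectrum of a pure state mixed with white noise of weight $mu$.
The function $\phi_m(s):=s^q+(m-1)u^q$ is strictly decreasing on $[0,1/m]$ and strictly increasing on $[1/m,1]$,
so exactly one peak has $\phi_m(s)=\alpha$.
For $(-e)_+\le w\le\min(1-s,1-t)$, the probability table
\be\label{eq:table}
p_{11}=e+w,\qquad p_{i1}=\frac{1-s-w}{m-1},\qquad p_{1j}=\frac{1-t-w}{n-1},\qquad
p_{ij}=\frac{w}{(m-1)(n-1)}\qquad(i,j\ge2)
\ee
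has the two vectors as its marginals. Minimising $\sum p_{ij}^q$ over this range of $w$ gives
\be\label{eq:G}
G(s,t):=\min_w\Big\{(e+w)^q+\frac{(1-s-w)^q}{(m-1)^k}+\frac{(1-t-w)^q}{(n-1)^k}+\frac{w^q}{(m-1)^k(n-1)^k}\Big\}.
\ee
The expression in braces is convex in $w$, with derivative $q\Delta(w)$, where $\Delta:=p_{11}^k-p_{21}^k-p_{12}^k+p_{22}^k$.
In particular the minimum is at $w=0$ when $\Delta(0)\ge0$:
\be\label{eq:cross}
G(s,t)=e^q+(m-1)u^q+(n-1)v^q\qquad\mbox{if}\quad e\ge(u^k+v^k)^{1/k}.
\ee
The main result is the following.

\begin{theorem}\label{th:main}
Let $\rho$ be a state on $\cH_1\otimes\cH_2$, and define $s\ge1/m$ and $t\ge1/n$ by
$\phi_m(s)=\trace[\rho_1^q]=\alpha$ and $\phi_n(t)=\trace[\rho_2^q]=\beta$. Suppose that either

(i) $1<q\le2$, or

(ii) $q>2$ and $e\ge u+v$.

\noindent Then
\be\label{eq:main}
\trace[\rho^q]\ge G(s,t).
\ee
The bound is attained for all such $\alpha$ and $\beta$, that is, $F(\alpha,\beta)=G(s,t)$.
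\end{theorem}
Equality holds for the diagonal state given by the minimising table (\ref{eq:table}).
Since $e-u-v=1-mu-nv$, the condition in (ii) says that the two noise weights add up to at most $1$.

Theorem \ref{th:main} contains (\ref{eq:aud}) for every $q>1$. To see this, embed $\rho$ in larger spaces and let $m,n\to\infty$.
Then $s\to\|\rho_1\|_q$, $t\to\|\rho_2\|_q$, $u,v\to0$ and $G\to(\|\rho_1\|_q+\|\rho_2\|_q-1)_+^q$,
and $e\ge u+v$ eventually holds if $\|\rho_1\|_q+\|\rho_2\|_q>1$.
For an example in fixed dimensions, take $q=m=n=3$ and $\alpha=\beta=11/36$.
Inequality (\ref{eq:aud}) gives $\trace[\rho^3]\ge0.0418\ldots$, whereas the true minimum is $1/18=0.0555\ldots$.

In terms of the $q$-entropies $S_q(\rho)=(1-\trace[\rho^q])/(q-1)$ \cite{tsallis}, Theorem \ref{th:main} gives the maximum of
$S_q(\rho)$ for given $S_q(\rho_1)$ and $S_q(\rho_2)$. When the reductions are not too mixed, this is subadditivity with an explicit
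and optimal correction term.

\begin{theorem}\label{th:ent}
Let $q>1$ and $\gamma:=\min(1,q-1)$, and let $s,t$ be as in Theorem \ref{th:main}. If $e\ge(u^\gamma+v^\gamma)^{1/\gamma}$, then
\be\label{eq:sub}
S_q(\rho)\le S_q(\rho_1)+S_q(\rho_2)-\frac{1+(s+t-1)^q-s^q-t^q}{q-1}.
\ee
Equality is attained for all such $s,t$. The subtracted term is positive unless one of the reductions is pure.
\end{theorem}

Subadditivity without the last term was conjectured by Raggio \cite{raggio} and deduced from (\ref{eq:aud}) in \cite{aud}.
The closest earlier work is that of Morelli, Kl\"ockl, Eltschka, Siewert and Huber \cite{morelli}, who found $F$ for $q=2$.
Their result is the case $q=2$ of Theorems \ref{th:main} and \ref{th:ent}. It rests on the Bloch decomposition, which, as they point out,
confines it to that exponent. Tables of the form (\ref{eq:table}) are used by Morelli and Huber \cite{mh} to show that, for $q=2$,
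(\ref{eq:aud}) cannot be improved independently of the dimensions.
For classical states and $1<q\le2$, an inequality of Bercovici and Van Gucht \cite{bvg}, applied to uniform measures, gives the linear bound
$\trace[\rho^q]\ge n^{-k}\alpha+m^{-k}\beta-(mn)^{-k}$; they also showed that their inequality fails for $q>2$.
Costa Rico and Wolf \cite{rw} extended (\ref{eq:aud}), in dimension-free form, to several parties and to arbitrary matrices.
I return to arbitrary matrices at the end. For several parties the sharp result is as follows.

\begin{theorem}\label{th:multi}
Let $1<q\le2$, and let $\rho$ be a state on $\cH_1\otimes\cdots\otimes\cH_N$, with $\dim\cH_l=d_l\ge2$.
Let $(s_l,u_l,\ldots,u_l)$ be the peak of length $d_l$ with the same $q$-norm as the one-party reduction $\rho_l$.
Then $\trace[\rho^q]$ is at least the minimum of $\|p\|_q^q$ over the joint distributions $p$ that have these peaks as marginals.
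If $e:=1-\sum_l(1-s_l)$ satisfies $e\ge(u_l^k+u_{l'}^k)^{1/k}$ for all $l\ne l'$, this minimum equals $e^q+\sum_l(d_l-1)u_l^q$.
\end{theorem}

One would like (\ref{eq:main}) to hold for all states and all $q>1$. It does for two qubits, where every spectrum is a peak.
The last Theorem shows that in all other dimensions $q=2$ is the exact threshold, and gives two results that take the place of (\ref{eq:main}) beyond it.

\begin{theorem}\label{th:large}
Let $q>2$.

(a) Let $\max(m,n)\ge3$, $s>1/m$, $t>1/n$ and $e<(u^k+v^k)^{1/k}$. Then $F(\phi_m(s),\phi_n(t))<G(s,t)$.

(b) Let $0\le s\le1/m$, $0\le t\le1/n$ and $(1-s-t)^k\le((m-1)s)^k+((n-1)t)^k$. Then $F(\phi_m(s),\phi_n(t))=G(s,t)$.

(c) Put $A_1:=m^k\alpha$ and $A_2:=n^k\beta$. For all $\alpha$ and $\beta$,
$$
(mn)^kF(\alpha,\beta)\ge A_1+A_2-k\big(A_1^{1-1/k}+A_2^{1-1/k}\big).
$$
If the peaks belonging to $\alpha$ and $\beta$ have $e\le u+v$, then also
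$(mn)^kF(\alpha,\beta)\le\big(1+2^k/\min(m,n)\big)(A_1+A_2)$.
\end{theorem}
As $q\downarrow2$, the quantity $(u^k+v^k)^{1/k}$ tends to $u+v$. So by (a), for $\max(m,n)\ge3$ and apart from the edges $s=1/m$ and $t=1/n$,
the region $e\ge u+v$ is the largest on which (\ref{eq:main}) holds for all $q>2$.
Part (b) determines $F$ in a neighbourhood of the maximally mixed state, where the optimal reductions are dips.
For $q>2$, between the regions of Theorem \ref{th:main}(ii) and Theorem \ref{th:large}(b), I have not found the exact value of $F$.
There, (c) shows that for fixed $q$ one has $F=(1+o(1))(n^{-k}\alpha+m^{-k}\beta)$ as $m$, $n$ and $A_1+A_2$ tend to infinity.

\bigskip

I turn to the proofs, beginning with a standard reduction to the classical case.
Let $p_{ij}$ be the diagonal entries of $\rho$ in a product of eigenbases of $\rho_1$ and $\rho_2$.
The row sums $r_i$ and the column sums $c_j$ of this table are the eigenvalues of $\rho_1$ and $\rho_2$,
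and $\sum p_{ij}^q\le\trace[\rho^q]$ because the spectrum of a Hermitian matrix majorises its diagonal \cite{bhatia}.
The same applies to $N$ parties. It is therefore enough to consider probability tables.

As in \cite{aud}, lower bounds will come from duality, tested against the positive part of a sum of one-party terms.
I use duality in the form of Young's inequality: for $p\ge0$ and real $U$,
\be\label{eq:young}
p^q\ge q\,pU-k\,U_+^{q/k},\qquad\mbox{with equality if}\quad p^k=U_+ .
\ee

The first Lemma is a variant of the known extremality of peaks among vectors of given norm \cite{harremoes,sakai}.
Its proof is the interpolation argument familiar from Tchebycheff systems \cite{karlin}.

\begin{lemma}\label{lem:cheb}
Let $(r_1,\ldots,r_m)$ be a probability vector with $\sum_ir_i^q=\phi_m(s)$.
Put $D=[0,s]$ if $(s,u,\ldots,u)$ is a peak, and $D=[s,1]$ if it is a dip. Then every $r_i$ lies in $D$.
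Let $g$ be continuous on $D$ and continuously differentiable on $D\setminus\{0\}$.
Suppose that $g'(r)$, as a function of $r^k$, is convex in the case of a peak and concave in the case of a dip. Then
$$
\sum_ig(r_i)\le g(s)+(m-1)g(u).
$$
\end{lemma}
\textit{Proof.}
Averaging all entries except $r_i$ shows that $\phi_m(r_i)\le\phi_m(s)$, whence $r_i\in D$.
If $s=1/m$ or $s=1$, the vector is a permutation of $(s,u,\ldots,u)$ and we are done. Otherwise $u>0$ and $u\ne s$.

Adding to $g$ a linear combination of $1$, $r$ and $r^q$ affects neither the hypothesis nor the conclusion.
Since $s^q-u^q-qu^k(s-u)>0$, we can thus arrange that $g(u)=g'(u)=g(s)=0$.
By Rolle's theorem, $g'$ has another zero $\xi$ strictly between $u$ and $s$.
For a peak, convexity gives $g'\ge0$ on $(0,u]$, $g'\le0$ on $[u,\xi]$ and $g'\ge0$ on $[\xi,s]$.
For a dip, concavity gives $g'\le0$ on $(s,\xi]$, $g'\ge0$ on $[\xi,u]$ and $g'\le0$ on $[u,1]$.
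In both cases $g\le0$ on $D$.
\qed

I will apply the Lemma to sums of functions $g(r)=(\lambda r^k+z)_+^{q/k}$ with $\lambda\ge0$ and $z$ real. With $y=r^k$,
\be\label{eq:persp}
g'(r)=q\lambda\,y\,(\lambda+z/y)_+^{1/k}.
\ee
Convexity and concavity of a function $h$ are inherited by $y\mapsto y\,h(1/y)$ for $y>0$.
Hence (\ref{eq:persp}) is convex in $y$ if $q\le2$. If $q\ge2$, it is concave on any interval where $\lambda y+z\ge0$.
This is the origin of the threshold $q=2$.

\medskip

\textit{Proof of Theorem \ref{th:main}(i).}
I give the argument for $N$ parties, as it is no longer.
Let $p=(p_{\bf i})$, ${\bf i}=(i_1,\ldots,i_N)$, be a probability table with marginals $r^{(l)}$, and let $x^{(l)}$ be the peak with
$\|x^{(l)}\|_q=\|r^{(l)}\|_q$.
Let $p^*$ minimise $\|p^*\|_q^q$ among the tables with marginals $x^{(l)}$.
By strict convexity $p^*$ is unique. It is therefore invariant under those permutations of the values of each index $i_l$ that leave $x^{(l)}$ unchanged.

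The constraints are linear, so the Kuhn--Tucker conditions hold. They provide real numbers $X^{(l)}_i$ such that
$(p^*_{\bf i})^k\ge\sum_lX^{(l)}_{i_l}$, with equality wherever $p^*_{\bf i}>0$. In other words,
$$
(p^*_{\bf i})^k=\Big(\sum_lX^{(l)}_{i_l}\Big)_+ .
$$
These conditions define a convex set of multipliers. After averaging over the permutations just mentioned, $X^{(l)}_i$ depends on $i$ only through
$x^{(l)}_i$, which takes at most two values.
Summing $p^*$ over all other indices expresses $x^{(l)}_i$ as a non-decreasing function of $X^{(l)}_i$, so the larger value of $x^{(l)}_i$
goes with the larger multiplier. Hence there are $\lambda_l\ge0$ and a real $\nu$ such that
$$
(p^*_{\bf i})^k=(U^*_{\bf i})_+,\qquad U^*_{\bf i}:=\sum_l\lambda_l\big(x^{(l)}_{i_l}\big)^k-\nu .
$$

Define $U_{\bf i}$ in the same way, with the same $\lambda_l$ and $\nu$, but with $r^{(l)}$ in place of $x^{(l)}$. Then
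$$
\sum_{\bf i}p_{\bf i}U_{\bf i}=\sum_l\lambda_l\|r^{(l)}\|_q^q-\nu=\sum_{\bf i}p^*_{\bf i}U^*_{\bf i}=\|p^*\|_q^q .
$$
Now replace $r^{(l)}$ by $x^{(l)}$ in $\sum_{\bf i}(U_{\bf i})_+^{q/k}$, one $l$ at a time.
By Lemma \ref{lem:cheb} and the convexity of (\ref{eq:persp}), none of these steps decreases the sum. Thus
\be\label{eq:repl}
\sum_{\bf i}(U_{\bf i})_+^{q/k}\le\sum_{\bf i}(U^*_{\bf i})_+^{q/k}=\|p^*\|_q^q ,
\ee
and (\ref{eq:young}) gives $\|p\|_q^q\ge(q-k)\|p^*\|_q^q=\|p^*\|_q^q$.
For $N=2$, the invariance of $p^*$ forces it to have the form (\ref{eq:table}), so $\|p^*\|_q^q=G(s,t)$.
\qed

\bigskip

For $q>2$ the convexity of (\ref{eq:persp}) is lost, and I use a maximum principle instead.
From here to the end of the proof of Theorem \ref{th:main}(ii), $k>1$.

First, an elementary fact: for $h>0$ and $0<K<1$,
\be\label{eq:mono}
x\mapsto\frac{(h+Kx)^k-h^k}{(h+x)^k-h^k}\quad\mbox{has a negative derivative for $x>0$.}
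\ee
Indeed, for $\omega(x)=(h+x)^k-h^k$ the quantity
$\omega(x)/(x\omega'(x))=\int_0^1\big(\frac{h+xy}{h+x}\big)^{k-1}dy$ is strictly decreasing in $x$.
So $x\omega'(x)/\omega(x)$ is strictly increasing, and $\omega(Kx)/\omega(x)$ has a negative logarithmic derivative.

Next, fix $u,v>0$ with $mu+nv\le1$. Then $e\ge u+v$, $s=e+(n-1)v$, $t=e+(m-1)u$, and (\ref{eq:cross}) applies. Define
$$
\lambda:=\frac{e^k-u^k}{s^k-u^k},\qquad\mu:=\frac{e^k-v^k}{t^k-v^k},\qquad
P(x,y):=e^k+\lambda(x-s^k)+\mu(y-t^k).
$$
The affine function $P$ takes the values $e^k$, $u^k$ and $v^k$ at $(s^k,t^k)$, $(u^k,t^k)$ and $(s^k,v^k)$, respectively.
Averaging these against the table (\ref{eq:table}) with $w=0$ gives $P(\alpha,\beta)=G$ at $\alpha=\phi_m(s)$, $\beta=\phi_n(t)$.
Furthermore,
$$
\frac{d\alpha}{du}=q(m-1)(u^k-s^k),\qquad\frac{\partial G}{\partial u}=q(m-1)(u^k-e^k),
$$
and similarly for $v$, so that $dG=\lambda\,d\alpha+\mu\,d\beta$.
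Thus $P$ is the tangent plane of $G$, regarded as a function of $(\alpha,\beta)$.
I compare it with the bilinear function
$$
B(r,c):=vK+uL+(e-u-v)KL,\qquad K:=\frac{r-u}{s-u},\quad L:=\frac{c-v}{t-v}.
$$
If $mu+nv=1$, then $s-u=nv$ and $t-v=mu$, and $B$ reduces to
\be\label{eq:B0}
B(r,c)=\frac rn+\frac cm-\frac1{mn}.
\ee

\begin{lemma}\label{lem:point}
The inequalities $B(r,c)\ge0$ and $P(r^k,c^k)\le B(r,c)^k$ hold

(a) on the rectangle $[u,s]\times[v,t]$;

(b) if $mu+nv=1$, on every rectangle $[u',s]\times[v',t']$ with $0\le u'\le u$, $mu'+nv'=1$ and $t'=1-(n-1)v'$.
\end{lemma}
\textit{Proof.}
(a) Here $0\le K,L\le1$, so $B\ge0$. Put $\hat r:=u+K(e-u)$ and $\hat c:=v+L(e-v)$.
Since $s-u>e-u$, (\ref{eq:mono}) gives $\lambda(r^k-u^k)\le\hat r^k-u^k$. This and its analogue for $c$ can be written as
\be\label{eq:hat}
\lambda(s^k-r^k)\ge e^k-\hat r^k,\qquad\mu(t^k-c^k)\ge e^k-\hat c^k .
\ee
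Therefore
$$
P(r^k,c^k)\le\hat r^k+\hat c^k-e^k\le(\hat r+\hat c-e)_+^k ,
$$
where the second step uses $\hat r,\hat c\le e$ and the convexity of $x_+^k$.
Finally, $B-(\hat r+\hat c-e)=(e-u-v)(1-K)(1-L)\ge0$.

(b) By (\ref{eq:B0}), $B\ge B(u',v')=0$ on the rectangle. Since $[v',t']\subset[v,t]$, part (a) covers $r\ge u$.
So let $r=u-\delta$ with $0<\delta\le u-u'$, and put $\eta:=(t-c)/m$. Then
$$
\eta\ge\frac{t-t'}m=\Big(1-\frac1n\Big)(u-u')\ge\eta_0:=\Big(1-\frac1n\Big)\delta .
$$
Also $e=u+v$, $\hat c=e-\eta$ and $B=u-\delta/n-\eta$.
Writing $P(r^k,c^k)=u^k-\lambda(u^k-r^k)-\mu(t^k-c^k)$ and using the second inequality in (\ref{eq:hat}), we get
$$
B^k-P(r^k,c^k)\ge(u-\delta/n-\eta)^k-(e-\eta)^k+e^k-u^k+\lambda(u^k-r^k).
$$
The right-hand side increases with $\eta$. At $\eta=\eta_0$ it equals $e^k-(e-\eta_0)^k-(1-\lambda)(u^k-r^k)$.
As $e-(1-1/n)y\ge(e/u)(u-y)$ for $0\le y\le\delta$,
$$
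e^k-(e-\eta_0)^k=k\Big(1-\frac1n\Big)\int_0^\delta\Big(e-\Big(1-\frac1n\Big)y\Big)^{k-1}dy
\ge\Big(1-\frac1n\Big)\Big(\frac eu\Big)^{k-1}(u^k-r^k).
$$
It remains to show that $(1-1/n)(e/u)^{k-1}+\lambda\ge1$. Since $s=u+nv$,
$$
\lambda=\frac{\int_0^v(u+y)^{k-1}dy}{n\int_0^v(u+ny)^{k-1}dy}\ge\frac1n\Big(\frac es\Big)^{k-1}.
$$
The required inequality now follows from the convexity of $x^{1-k}$, because $(1-\frac1n)\frac ue+\frac1n\frac se=1$.
\qed

\textit{Proof of Theorem \ref{th:main}(ii).}
The plan is to extend $G$ to a function $H$ of all $(\alpha,\beta)$, and to show that a table which violates $\sum p_{ij}^q\ge H$
can always be changed so as to violate it by more.
Given $(\alpha,\beta)$, write $s_0,t_0,u_0,v_0$ for the parameters of the corresponding peaks.

\emph{The extension.}
Parametrise the segment $mu+nv=1$ by $\theta=mu\in[0,1]$, and attach the subscript $\theta$ to the quantities belonging to its points.
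Then $\alpha_\theta$ is strictly decreasing in $\theta$ and $\beta_\theta$ is strictly increasing.
On the segment,
$$
\lambda_\theta=\frac{(1+v/u)^k-1}{(1+nv/u)^k-1},\qquad\mu_\theta=\frac{(1+u/v)^k-1}{(1+mu/v)^k-1}.
$$
So (\ref{eq:mono}) gives $\dot\lambda_\theta>0>\dot\mu_\theta$ for $0<\theta<1$, the dot denoting $d/d\theta$.
Being monotone and bounded, these coefficients extend continuously to $\theta\in[0,1]$, and so does $P_\theta$.
Because $P_\theta$ is tangent to $G$,
$$
\frac{d}{d\theta}P_\theta(\alpha,\beta)=\dot\lambda_\theta(\alpha-\alpha_\theta)+\dot\mu_\theta(\beta-\beta_\theta).
$$
Suppose that $mu_0+nv_0\ge1$. This derivative is then negative for $0<\theta<1-nv_0$ and positive for $mu_0<\theta<1$. Hence
\be\label{eq:loc}
\mbox{every minimiser of $\theta\mapsto P_\theta(\alpha,\beta)$ lies in $[1-nv_0,\,mu_0]$.}
\ee
In particular, if $mu_0+nv_0=1$, the only minimiser is $\theta=mu_0$, and the minimum is $G(s_0,t_0)$.
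We may therefore define a continuous function by
$$
H(\alpha,\beta):=\begin{cases}G(s_0,t_0),&mu_0+nv_0\le1,\\ \min_{0\le\theta\le1}P_\theta(\alpha,\beta),&mu_0+nv_0\ge1.\end{cases}
$$
For $u_0,v_0>0$, call a plane \emph{active} at $(\alpha,\beta)$ if it is the tangent plane of $G$ (in the first case) or a minimising $P_\theta$
(in the second). On the segment the two definitions agree. Every active plane $P$ has $P(\alpha,\beta)=H(\alpha,\beta)$.

\emph{Choice of a cell.}
Let $p$ be a table with marginals $r,c$, let $\alpha=\sum r_i^q$ and $\beta=\sum c_j^q$, and suppose that $u_0,v_0>0$.
I claim that there is a cell $(i,j)$ with
\be\label{eq:cell}
p_{ij}>0\qquad\mbox{and}\qquad p_{ij}^k\ge P(r_i^k,c_j^k)\quad\mbox{for every active $P$.}
\ee
If $mu_0+nv_0\le1$, put $u':=u_0$ and let $B$ be the bilinear function belonging to $(u_0,v_0)$.
Otherwise put $u':=(1-nv_0)/m$ and let $B$ be given by (\ref{eq:B0}). In both cases set
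$$
b_{ij}:=B(r_i,c_j),\qquad I:=\{i:r_i\ge u'\},\qquad J:=\{j:c_j\ge v_0\}.
$$
By Lemma \ref{lem:cheb}, $r_i\le s_0$ and $c_j\le t_0$. It follows that on $I\times J$,
\be\label{eq:IJ}
b_{ij}\ge0\qquad\mbox{and}\qquad P(r_i^k,c_j^k)\le b_{ij}^k\quad\mbox{for every active $P$.}
\ee
In the first case this is Lemma \ref{lem:point}(a).
In the second case, for $1-nv_0<\theta<mu_0$ we have $u'<u_\theta$ and $s_0<s_\theta$, so Lemma \ref{lem:point}(b) applies to $P_\theta$, with $v'=v_0$ and $t'=t_0$.
By continuity the conclusion extends to the closed interval, which by (\ref{eq:loc}) contains all active $\theta$.

The array $b$ has three further properties.
First, it has the same row and column sums as $p$. For (\ref{eq:B0}) this is immediate.
In the first case (I drop the subscripts $0$), $\sum_jL(c_j)=1$ gives $\sum_jb_{ij}=u+(s-u)K(r_i)=r_i$, and likewise for the columns.
Second, $b_{ij}\le0$ on $I^c\times J^c$. For (\ref{eq:B0}) this follows from $B(u',v_0)=0$.
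In the first case, $K,L<0$ on this set and $B=vK+L\,(u+(e-u-v)K)$, where $u+(e-u-v)K\ge u+(s-u)K=r\ge0$.
Third, a cell with largest $r_i$ and largest $c_j$ lies in $I\times J$ and has $b_{ij}>0$.
This is because $r_i\ge1/m$ and $c_j\ge1/n$ there, which in the first case gives $K,L>0$, and in the second $b_{ij}\ge1/(mn)$.

The first two properties imply
$$
\sum_{I\times J}(p_{ij}-b_{ij})=\sum_{I^c\times J^c}(p_{ij}-b_{ij})\ge0 .
$$
If every cell of $I\times J$ had $p_{ij}<b_{ij}$ or $p_{ij}=0$, the left-hand side would be negative, by (\ref{eq:IJ}) and the third property.
So some cell of $I\times J$ has $p_{ij}>0$ and $p_{ij}\ge b_{ij}$. By (\ref{eq:IJ}) it satisfies (\ref{eq:cell}).

\emph{The maximum principle.}
The continuous function $\Psi(p):=H(\alpha,\beta)-\|p\|_q^q$ attains its maximum $\Psi_0$ at some table $p$. Suppose that $\Psi_0>0$.
If $u_0=0$, then $p$ has a single non-zero row and $H=\beta=\|p\|_q^q$. Hence $u_0>0$, and similarly $v_0>0$.
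Choose $(i,j)$ as in (\ref{eq:cell}), and let $E_{ij}$ be the table concentrated in that cell. Then
$$
p(\epsilon):=(1+\epsilon)p-\epsilon E_{ij}
$$
is a probability table for small $\epsilon>0$. At $\epsilon=0$, the derivatives of $\alpha$, $\beta$ and $\|p\|_q^q$ along this path are
$q(\alpha-r_i^k)$, $q(\beta-c_j^k)$ and $q(\|p\|_q^q-p_{ij}^k)$. Thus, for every plane $P$ active at $p$,
\be\label{eq:der}
\frac{d}{d\epsilon}\Big(P(\alpha,\beta)-\|p\|_q^q\Big)\Big|_{\epsilon=0}
=q\big(\Psi_0+p_{ij}^k-P(r_i^k,c_j^k)\big)\ge q\Psi_0 .
\ee

Abbreviate $H(\alpha(\epsilon),\beta(\epsilon))$ to $H[\epsilon]$, and similarly for planes.
Take a sequence $\epsilon\downarrow0$ along which $p(\epsilon)$ stays in one of the two closed regions in the definition of $H$. Then $p$ lies in that region too.
In the first region $G$ is differentiable at $(\alpha,\beta)$, so $H[\epsilon]-H[0]=P[\epsilon]-P[0]+o(\epsilon)$ for the active plane $P$.
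In the second region, let $\theta_\epsilon$ be a minimiser at $p(\epsilon)$. Passing to a subsequence, $\theta_\epsilon$ converges to a minimiser $\theta$ at $p$, and
$$
H[\epsilon]-H[0]\ge P_{\theta_\epsilon}[\epsilon]-P_{\theta_\epsilon}[0]=P_\theta[\epsilon]-P_\theta[0]+o(\epsilon).
$$
In either case (\ref{eq:der}) gives $\Psi(p(\epsilon))\ge\Psi_0+q\Psi_0\epsilon+o(\epsilon)$, contradicting the maximality of $\Psi_0$.
So $\|p\|_q^q\ge H$ for all tables, and this includes (\ref{eq:main}) when $e\ge u+v$.
\qed

\bigskip

\textit{Proof of Theorem \ref{th:ent}.}
For $q\le2$ the hypothesis is that of (\ref{eq:cross}). For $q>2$ it is that of Theorem \ref{th:main}(ii), and it implies that of (\ref{eq:cross}).
In both cases $F=G=\alpha+\beta+e^q-s^q-t^q$, which is (\ref{eq:sub}) together with its sharpness.
The pair $(1,e)$ majorises $(s,t)$, so $1+e^q>s^q+t^q$ unless $s=1$ or $t=1$.
\qed

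\textit{Proof of Theorem \ref{th:multi}.}
The first assertion was shown in the proof of Theorem \ref{th:main}(i).
For the second, let $p^*_{\bf i}=e$ if all indices are $1$, let $p^*_{\bf i}=u_l$ if $i_l$ is the only index different from $1$, and let $p^*_{\bf i}=0$ otherwise.
This table has the required marginals. By hypothesis, $(p^*_{\bf i})^k=(U_{\bf i})_+$ for
$U_{\bf i}:=e^k-\sum_{l:\,i_l\ne1}(e^k-u_l^k)$.
The sum $\sum p_{\bf i}U_{\bf i}$ depends only on the marginals of $p$, so (\ref{eq:young}) shows that $p^*$ is the minimiser.
\qed

\textit{Proof of Theorem \ref{th:large}.}
I first check that in both (a) and (b) the minimising table (\ref{eq:table}) has $\Delta(w)=0$.
When examining the upper endpoint of the range of $w$, we may assume by symmetry that $s\ge t$. That endpoint is then $w=1-s$, where
$$
p_{11}=t,\qquad p_{21}=0,\qquad p_{12}=\frac{s-t}{n-1},\qquad p_{22}=\frac{u}{n-1}.
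$$
In case (a) the hypothesis excludes $s=1$ and $t=1$. At the upper endpoint $p_{12}\le v\le p_{11}$ and $p_{22}>0$, so $\Delta>0$.
At the lower endpoint $\Delta<0$. If $e\ge0$ this is the hypothesis, and if $e<0$ it follows from $p_{11}=0$ and $p_{22}<v/(m-1)\le p_{21}$.
So the minimiser is interior, and all entries of the table are positive.
In case (b), $s\le u$ gives $p_{12}\le p_{22}$ and $\Delta\ge0$ at the upper endpoint. The hypothesis says exactly that $\Delta\le0$ at the lower endpoint $w=1-s-t$.

Let $p^*$ be the minimising table, with marginals $x=(s,u,\ldots,u)$ and $y=(t,v,\ldots,v)$.
Since $\Delta=0$, we can write $(p^*_{ij})^k=X_i+Y_j$, and the row and column sums are strictly increasing functions of $X_i$ and $Y_j$. Therefore
\be\label{eq:bal}
(p^*_{ij})^k=\lambda x_i^k+\mu y_j^k-\nu\qquad\mbox{for some $\lambda,\mu\ge0$ and real $\nu$.}
\ee

(a) Say $m\ge3$. Put $z_j:=\mu y_j^k-\nu$. These numbers are not all zero, because $t>v$.
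The function $h(\xi):=\sum_j(\lambda+z_j\xi)^{1/k}$ is therefore strictly concave on $[s^{-k},u^{-k}]$, and it equals $1$ at both ends.
Hence $h'(u^{-k})<0$. With $W:=\sum_j(p^*_{2j})^{1-k}$, this reads
$$
0>\sum_jz_j(p^*_{2j})^{1-k}=u-\lambda u^kW,\qquad\mbox{that is,}\qquad\frac1W<\lambda u^{k-1}.
$$
Add $\epsilon(p^*_{2j})^{1-k}/W$ to the cell $(2,j)$ and subtract it from the cell $(3,j)$, for each $j$.
Up to $O(\epsilon^4)$, this raises $\|p\|_q^q$ by $qk\epsilon^2/W$ and raises $\alpha$ by $qk\epsilon^2u^{k-1}$.
Then restore the value of $\alpha$ by moving a mass $\eta=O(\epsilon^2)$ from the cell $(1,1)$ to the cell $(2,1)$.
Up to $O(\epsilon^3)$, this move lowers $\alpha$ by $q(s^k-u^k)\eta$ and, by (\ref{eq:bal}), lowers $\|p\|_q^q$ by $\lambda$ times as much.
The column sums are unchanged throughout. The net change of $\|p\|_q^q$ is
$qk\epsilon^2(1/W-\lambda u^{k-1})+O(\epsilon^3)$, which is negative for small $\epsilon>0$.

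(b) Let $p$ be any table whose marginals $r,c$ have the same $q$-norms as $x,y$, and put $U_{ij}:=\lambda r_i^k+\mu c_j^k-\nu$.
By Lemma \ref{lem:cheb}, all $r_i$ and $x_i$ lie in $[s,1]$, and all $c_j$ and $y_j$ lie in $[t,1]$.
On $[s,1]\times[t,1]$ we have $\lambda r^k+\mu c^k-\nu\ge(p^*_{11})^k\ge0$, so (\ref{eq:persp}) is concave on the whole relevant range.
Two applications of Lemma \ref{lem:cheb} for dips then give (\ref{eq:repl}).
As in the proof of Theorem \ref{th:main}(i), $\sum p_{ij}U_{ij}=\|p^*\|_q^q$, and (\ref{eq:young}) yields $\|p\|_q^q\ge\|p^*\|_q^q=G(s,t)$.

(c) For a table $p$ with marginals $r,c$, now put $f_{ij}:=mn\,p_{ij}$, $x_i:=mr_i$ and $y_j:=nc_j$, and let $\langle\cdot\rangle$ denote the uniform average over all cells. Then
$$
\langle x\rangle=\langle y\rangle=1,\qquad\langle x^q\rangle=A_1,\qquad\langle y^q\rangle=A_2,\qquad\langle f^q\rangle=(mn)^k\|p\|_q^q .
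$$
Apply (\ref{eq:young}) to $f$ with $U=x^k+y^k$. We have $\langle fU\rangle=A_1+A_2$, and $U^{q/k}=U\cdot U^{1/k}\le(x^k+y^k)(x+y)$ because $k>1$. Hence
$$
\langle f^q\rangle\ge A_1+A_2-k\langle x^k\rangle-k\langle y^k\rangle .
$$
H\"older's inequality gives $\langle x^k\rangle\le\langle x\rangle^{1/k}\langle x^q\rangle^{1-1/k}=A_1^{1-1/k}$, and similarly for $y$. This proves the lower bound.

For the upper bound, let $r,c$ be the peaks and take $f_{ij}=x_i+y_j-1$. This has the right marginals, and it is non-negative because $mu+nv\ge1$.
It satisfies $f_{ij}\le x_i$ for $j\ge2$, $f_{i1}\le y_1$ for $i\ge2$, and $f_{11}^q\le2^k(x_1^q+y_1^q)\le2^k(mA_1+nA_2)$.
Therefore $\langle f^q\rangle\le A_1+A_2+2^k(A_1/n+A_2/m)$.
\qed

\bigskip

Finally, all the lower bounds above carry over to arbitrary matrices, by the polar decomposition argument of Costa Rico and Wolf \cite{rw}.
Let $T$ be a matrix on $\cH_1\otimes\cdots\otimes\cH_N$ with $\|T\|_1=1$ and one-party partial traces $T_l$, and let $\|\cdot\|_q$ be the $\ell_q$ norm of the singular values.
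Choose $C_l=V_l|C_l|$, with $V_l$ unitary, such that $\|C_l\|_{q/k}=1$ and $\trace[C_lT_l]=\|T_l\|_q$.
With $V:=V_1\otimes\cdots\otimes V_N$, the matrix $\rho:=\frac12(|T|+V^*|T^*|V)$ is a state, and $\|\rho\|_q\le\|T\|_q$.
The Cauchy--Schwarz inequality, applied to each term of the singular value decomposition of $T$, gives
$\|T_l\|_q\le\trace[\,|C_l|\rho_l]\le\|\rho_l\|_q$.
Depolarising the $l$-th factor does not increase $\|\rho\|_q$, leaves the other reductions unchanged, and lowers $\|\rho_l\|_q$ continuously to $d_l^{-k/q}$.
So there is a state of $q$-norm at most $\|T\|_q$ whose reductions have $q$-norms exactly $\max(\|T_l\|_q,d_l^{-k/q})$.
The Theorems apply to this state. For two parties the conclusion is
$$
\|T\|_q^q\ge F\big(\max(\|T_1\|_q^q,m^{-k}),\ \max(\|T_2\|_q^q,n^{-k})\big).
$$

\begin{thebibliography}{99}
\bibitem{aud} K.M.R.~Audenaert, J.\ Math.\ Phys.\ \textbf{48}, 083507 (2007); arXiv:0705.1276.
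\bibitem{bvg} H.~Bercovici and D.~Van~Gucht, Math.\ Inequal.\ Appl.\ \textbf{8}, 743--748 (2005).
\bibitem{bhatia} R.~Bhatia, \textit{Matrix Analysis}, Springer, New York (1997).
\bibitem{rw} P.~Costa~Rico and M.M.~Wolf, J.\ Math.\ Phys.\ \textbf{67}, 082203 (2026); arXiv:2507.18278.
\bibitem{harremoes} P.~Harremo\"es, \textit{Joint range of R\'enyi entropies}, arXiv:0904.2477 (2009).
\bibitem{karlin} S.~Karlin and W.J.~Studden, \textit{Tchebycheff Systems}, Interscience, New York (1966).
\bibitem{mh} S.~Morelli and F.~Huber, \textit{All the linear entropies of three quantum systems}, arXiv:2612.17074 (2026).
\bibitem{morelli} S.~Morelli, C.~Kl\"ockl, C.~Eltschka, J.~Siewert and M.~Huber, Linear Algebra Appl.\ \textbf{584}, 294 (2020); arXiv:1903.11887.
\bibitem{raggio} G.A.~Raggio, J.\ Math.\ Phys.\ \textbf{36}, 4785--4791 (1995).
\bibitem{sakai} Y.~Sakai and K.~Iwata, \textit{Sharp bounds between two R\'enyi entropies of distinct positive orders}, arXiv:1605.00019 (2016).
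\bibitem{tsallis} C.~Tsallis, J.\ Stat.\ Phys.\ \textbf{52}, 479--487 (1988).
\end{thebibliography}
\end{document}
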